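# Shock waves in a quasi one-dimensional Bose–Einstein condensate: exact equation of state and delay of the shock at any amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shock formation in an elongated Bose–Einstein condensate, using the equation of state of the exact transverse Gross–Pitaevskii ground state instead of a Gaussian ansatz. We prove that the fundamental derivative of this fluid satisfies $1\le\Gamma<3/2$ in every convex trap and at every density, and that it can be negative in non-convex traps. We then prove that in a convex trap a density hump of any shape and height, released from rest, breaks later than the 1D Gross–Pitaevskii equation predicts. The delay factor is at least the ratio of the two background sound velocities. We also bound the velocity of the wave and the wavelength of dispersive ripples.

## 1 Introduction

A smooth density perturbation in a superfluid steepens until it forms a shock [1], as observed in several experiments on Bose–Einstein condensates [2]. Damski [3] described this process with the 1D Gross–Pitaevskii equation (1D GPE). Salasnich [4] allowed the transverse width to vary by using the nonpolynomial Schrödinger equation (NPSE) [5], which assumes a Gaussian profile in a harmonic trap. He obtained the simple-wave velocities, estimated the time of shock formation, and computed the ripples numerically. In his examples the shock is slower, forms later and has longer ripples than in the 1D GPE.

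Two questions remain. The first is whether these findings depend on the Gaussian ansatz or on the trap. The general theory of Hoefer [6] assumes a convex pressure law and treats elongated condensates through a model formula. For the true equation of state, which has no closed form, convexity has to be proved.

The second question concerns a hump released from rest, the initial condition simulated in [4]. This is not a simple wave, because its two halves interact while they steepen. Large-data criteria for breaking are known [7,8], as are bounds on the breaking time [6,7]. These bounds leave a gap at finite amplitude, so they cannot order the breaking times of two nearby equations of state. Riemann's method gives exact solutions for the 1D GPE [9,10] and approximate ones for other nonlinearities [11].

Here we answer both questions. Theorem 1 gives the convexity properties of the exact equation of state. Theorem 2 compares breaking times at arbitrary amplitude, with the interaction of the two waves included. To our knowledge both are new. As in [3,4], we work within adiabatic axial hydrodynamics, which describes perturbations that are long compared with the healing length and the transverse size.

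## 2 Hydrodynamic equations and exact equation of state

We use the units of [4], in which the 3D GPE has nonlinearity $2\pi g|\Psi|^2$ with $g=2a_s/a_\perp>0$. The transverse trap $V(\mathbf r)$, $\mathbf r\in\mathbb R^2$, is locally Lipschitz and tends to $+\infty$ at infinity. The axial density $\rho$ and velocity $v$ obey

$$
\rho_t+(\rho v)_z=0,\qquad v_t+\Big(\frac{v^2}{2}+\mu(\rho)\Big)_z=0 . \tag{1}
$$

Following [12], we take $\mu(\rho)$ from the transverse ground state $u>0$:

$$
-\tfrac12\Delta u+Vu+u^3=\mu u,\qquad N(\mu):=\int u^2\,d^2r=2\pi g\rho . \tag{2}
$$

Let $\mu_0$ and $\phi_0$ be the lowest eigenvalue and normalized eigenfunction of $-\frac12\Delta+V$. For $\mu>\mu_0$, $u$ is the unique positive minimizer of

$$
\mathcal F_\mu[u]=\int\Big[\tfrac12|\nabla u|^2+(V-\mu)u^2+\tfrac12u^4\Big]
$$

(see [13] for the fixed-mass version). First-order perturbation theory gives $\mu'(0)=g_1:=2\pi g\int\phi_0^4$. The 1D GPE is the approximation $\mu=\mu_0+g_1\rho$, and we label its quantities by GP. For $V=r^2/2$ one has $g_1=g$.

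The sound velocity is $c_s=\sqrt{\rho\mu'}$. Steepening is governed by the fundamental derivative [14]

$$
\Gamma=1+\frac{\rho c_s'}{c_s}=\frac32+\frac{\rho\mu''}{2\mu'}=\frac32-\frac{N\ddot N}{2\dot N^2}, \tag{3}
$$

where a dot denotes $d/d\mu$. The 1D GPE has $\Gamma=3/2$.

**Theorem 1.**

1. *In every trap $\mu'>0$ and $\mu''<0$, so $\Gamma<3/2$.*
2. *If $V$ is convex, then $\ln N(\mu)$ is concave, so $\Gamma\ge1$.*
3. *There are smooth, radially nondecreasing traps in which $\Gamma<0$ at some density.*

*Proof of 1.* Set $L_-=-\frac12\Delta+V-\mu+u^2$ and $L_+=L_-+2u^2$. Since $L_-u=0$ and $u>0$, we have $L_-\ge0$. Hence $L_+$, which has discrete spectrum, is positive definite. By the implicit function theorem $u$ depends smoothly on $\mu$ in the energy space, and

$$
L_+\dot u=u,\qquad L_+\ddot u=2\dot u-6u\dot u^2 .
$$

The maximum principle gives $\dot u>0$, so $\dot N>0$. Put $h=\dot u/u>0$. Using $\langle u,\ddot u\rangle=\langle\dot u,L_+\ddot u\rangle$, we find

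$$
\ddot N=2\langle\dot u,\dot u\rangle+2\langle u,\ddot u\rangle=6\int u^2h^2(1-2u^2h). \tag{4}
$$

The equation for $\dot u$ can be written as

$$
-\tfrac12\nabla\cdot(u^2\nabla h)=u^2(1-2u^2h).
$$

We have $\frac12\int u^2|\nabla h|^2=\langle\dot u,L_-\dot u\rangle<\infty$, so this equation can be tested against the bounded function $\min(h,M)^2$. This gives

$$
\int_{h<M}u^2h|\nabla h|^2=\int u^2(1-2u^2h)\min(h,M)^2 .
$$

Both $u^2h^2=\dot u^2$ and $u^4h^3=u\dot u^3$ are integrable. Letting $M\to\infty$ and comparing with (4), we obtain

$$
\ddot N=6\int u^2h\,|\nabla h|^2 .
$$

This is strictly positive, because a constant $h$ would force $2u^2h=1$ and hence a constant $u$. So $N$ is increasing and strictly convex, and its inverse is increasing and strictly concave.

*Proof of 2.* It is known that $u$ is log-concave in $\mathbf r$ [13]. We show that it is log-concave jointly in $(\mathbf r,\mu)$, using Korevaar's two-point maximum principle [15].

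Fix $\mu_1,\mu_2>\mu_0$ and let $\bar u$ solve (2) at $\bar\mu=(\mu_1+\mu_2)/2$. Let $u_1,u_2$ be the positive minimizers of $\mathcal F_{\mu_1},\mathcal F_{\mu_2}$ on a large disk $B_R$, with zero boundary values. The logarithm $\ell$ of each of these three functions satisfies

$$
\tfrac12\Delta\ell+\tfrac12|\nabla\ell|^2=V-\mu+e^{2\ell} \tag{5}
$$

with the corresponding $\mu$. On $B_R\times B_R$ consider

$$
\Theta(\mathbf r_1,\mathbf r_2)=\tfrac12\ell_1(\mathbf r_1)+\tfrac12\ell_2(\mathbf r_2)-\bar\ell\Big(\frac{\mathbf r_1+\mathbf r_2}{2}\Big).
$$

Since $\bar\ell$ is bounded on the closed disk, $\Theta\to-\infty$ at the boundary. Thus $\Theta$ has an interior maximum. There the three gradients coincide, and translating both points together gives $\frac12\Delta\ell_1+\frac12\Delta\ell_2\le\Delta\bar\ell$. By (5) and the convexity of $V$,

$$
e^{2\bar\ell}\ge\tfrac12\big(e^{2\ell_1}+e^{2\ell_2}\big)\ge e^{\ell_1+\ell_2}
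$$

at that point. Hence $\Theta\le0$ everywhere, that is, $\bar u^2\big(\frac{\mathbf r_1+\mathbf r_2}{2}\big)\ge u_1(\mathbf r_1)u_2(\mathbf r_2)$.

The Prékopa–Leindler inequality [16] states that if $p,p_1,p_2\ge0$ satisfy $p\big(\frac{\mathbf r_1+\mathbf r_2}2\big)^2\ge p_1(\mathbf r_1)p_2(\mathbf r_2)$, then $(\int p)^2\ge\int p_1\int p_2$. It yields $N(\bar\mu)^2\ge\int u_1^2\int u_2^2$.

As $R\to\infty$, $u_1$ and $u_2$ form minimizing sequences for the problems on $\mathbb R^2$. By compactness of the energy space in $L^2$ and uniqueness, they converge in $L^2$ to the solutions of (2). Therefore $N(\bar\mu)^2\ge N(\mu_1)N(\mu_2)$. This gives $N\ddot N\le\dot N^2$, and (3) gives $\Gamma\ge1$.

*Proof of 3.* By (3), $\Gamma$ has the sign of $d^2(N^{-2})/d\mu^2$. Take a smooth, radially nondecreasing $V$ that equals a constant $V_*>\min V$ on an annulus, and consider the traps $V(\mathbf r/L)$. After rescaling $\mathbf r$, the gradient term in $L^{-2}\mathcal F_\mu$ carries a factor $L^{-2}$. Hence

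$$
-L^{-2}\min\mathcal F_\mu\to\tfrac12\int(\mu-V)_+^2\qquad(L\to\infty).
$$

These are convex functions of $\mu$, so their derivatives also converge: $N/L^2\to N_\infty=\int(\mu-V)_+$. The derivative of $N_\infty$ is the area of $\{V<\mu\}$, which jumps upward at $V_*$. Thus $N_\infty^{-2}$ is not convex, and neither is $N^{-2}$ for large $L$. ∎

In the traps of part 3 there are densities at which expansions steepen instead of compressions. Part 2 excludes this for convex traps. From now on we use only

$$
\mu'>0,\qquad \mu'(0)=g_1,\qquad 1\le\Gamma\le\tfrac32 . \tag{6}
$$

The NPSE also satisfies (6). With $n=g\rho$ it has $\mu=(1+\frac32n)/\sqrt{1+n}$, and therefore

$$
\Gamma=\frac32-\frac{3n(2+n)}{4(1+n)(4+3n)}\in\Big(\frac54,\frac32\Big).
$$

## 3 Sound velocity and simple waves

Our estimates involve the ratio of sound velocities

$$
D(\rho)=\frac{c_s^{\rm GP}(\rho)}{c_s(\rho)}=\sqrt{\frac{g_1}{\mu'(\rho)}} .
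$$

By Theorem 1, $D$ exceeds 1 and increases with $\rho$. For the harmonic trap we have the explicit bound

$$
D\ge\frac{(1+\frac89n)^{3/4}}{(1+\frac{23}{36}n)^{1/2}},\qquad n=g\rho . \tag{7}
$$

To prove it we use two-dimensional scale invariance [17]. For a normalized profile $\phi$, let $E_1=\frac12\int|\nabla\phi|^2$, $E_2=\frac12\int r^2\phi^2$ and $E_3=\pi\int\phi^4$. The energy per particle is $e(n)=\min(E_1+E_2+nE_3)$. Minimizing first over dilations gives

$$
e^2=\min_\phi\,4E_2(E_1+nE_3).
$$

So $e^2$ is concave in $n$, which means $ee''\le-e'^2$. The Gaussian gives $e^2\le1+n$ with equality at $n=0$, so $2ee'\le1$. Moreover $\min4E_1E_2=1$ (Gaussian profile) and $\min4E_2E_3=8/9$ (parabolic density), so $e^2\ge1+\frac89n$. Since $\mu=(ne)'$,

$$
\frac{d\mu}{dn}=2e'+ne''\le2e'-\frac{ne'^2}{e}\le\frac1e-\frac{n}{4e^3}\le\frac{1+\frac{23}{36}n}{(1+\frac89n)^{3/2}} .
$$

The last two steps use monotonicity in $e'$ and in $e$, which holds because $e^2>\frac34n$. This proves (7).

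A right-moving simple wave with initial density $f$ on a background $\rho_0$ satisfies $\rho=f(z-c(\rho)t)$ [1], where

$$
v(\rho)=\int_{\rho_0}^{\rho}\frac{c_s(\tilde\rho)}{\tilde\rho}\,d\tilde\rho,\qquad c=v+c_s,\qquad \frac{dc}{d\rho}=\frac{\Gamma c_s}{\rho}.
$$

By (6), $c_s$ is nondecreasing and $c_s/\sqrt\rho$ is nonincreasing. Integrating $dc/d\rho$ gives, for all $\rho\ge\rho_0$,

$$
c_s(\rho_0)\Big[1+\ln\frac{\rho}{\rho_0}\Big]\le c(\rho)\le c_s(\rho_0)\Big[3\sqrt{\frac{\rho}{\rho_0}}-2\Big]=\frac{c^{\rm GP}(\rho)}{D(\rho_0)} . \tag{8}
$$

So every density level of a bright wave moves more slowly than in the 1D GPE.

The simple wave breaks when its characteristics first cross, at the time $T$ given by $1/T=\sup_z[-\Gamma(f)c_s(f)f'/f]$. Writing $\rho_{\min}=\inf f>0$, we obtain from (6)

$$
T\ge D(\rho_{\min})\,T^{\rm GP} \tag{9}
$$

for every simple wave, bright or dark.

## 4 Formation of the shock front

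We now take $\rho(z,0)=f(z)$ and $v(z,0)=0$. Here $f$ is smooth and nonconstant, $f$ and $f'$ are bounded, and $\rho_{\min}=\inf f>0$. We call $f$ a *hump* if it is nondecreasing to the left of some point and nonincreasing to its right. Monotone steps are included. Let $T$ be the time at which the solution of (1) ceases to be smooth, and $T^{\rm GP}$ the same time for the 1D GPE equation of state.

**Theorem 2.** *Assume (6), as holds in every convex trap and for the NPSE. Then every hump released from rest satisfies*

$$
D(\rho_{\min})\,T^{\rm GP}\le T<\infty . \tag{10}
$$

Equality holds if $\mu$ is linear on the range of $f$, so the factor cannot be improved under (6) alone.

Two effects compete. At a given density, the trapped fluid steepens more slowly than the 1D GPE fluid. However, its two halves also separate more slowly, so each can stay longer at high density, where steepening is faster. We must show that the first effect always wins.

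**Characteristic form.** We compare with the reference fluid $\mu^0=\mu'(\rho_{\min})\rho$, whose quantities carry a superscript $0$. Rescaling time shows that $T^0=D(\rho_{\min})T^{\rm GP}$, so the claim is $T\ge T^0$. Define

$$
x=\sqrt{\mu'(\rho_{\min})\rho},\qquad k(x)=\frac{c_s}{x},\qquad \chi'(x)=k(x).
$$

By (6), $k$ is nonincreasing, and $k\le1$ for $\rho\ge\rho_{\min}$. Let $x_0(z)$ be the initial value of $x$.

Write the Riemann invariants as $2\chi(x)+v=2\chi(a)$ and $2\chi(x)-v=2\chi(b)$. Then (1) becomes

$$
a_t+\lambda_+a_z=0,\qquad b_t+\lambda_-b_z=0,\qquad a=b=x_0\ \text{ at }t=0,
$$

$$
\lambda_\pm=\chi(a)-\chi(b)\pm xk(x),\qquad 2\chi(x)=\chi(a)+\chi(b).
$$

The reference fluid has the same initial data and the speeds $\lambda^0_\pm=a-b\pm\frac12(a+b)$. In both fluids $a$, $b$ and $x$ stay in the range of $x_0$. The solution therefore remains smooth as long as $a_z$ and $b_z$ are bounded.

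We next recall Lax's calculation [7]. Let $Z(\alpha,t)$ be the forward characteristic issuing from $\alpha$, and let $J=\partial_\alpha Z$. Along it $a=x_0(\alpha)$ and $a_z=x_0'(\alpha)/J$. We have

$$
\partial_a\lambda_+=\Gamma k(a),\qquad \partial_b\lambda_+=(\Gamma-2)k(b).
$$

Along the characteristic we also have $db/dt=2c_sb_z$ and $k(b)\,db=c_s\,d\rho/\rho$. With $K=c_s/\rho\propto k(x)/x$, these relations give

$$
\frac{dJ}{dt}=\Gamma k(a)x_0'(\alpha)+\frac J2\,\frac{d\ln K}{dt}.
$$

Integrating,

$$
J=\sqrt{\frac{K(x)}{K(a)}}\,\big[1+x_0'(\alpha)W(\alpha,t)\big],\qquad
W=k(a)\int_0^t\Gamma(x)\sqrt{\frac{K(a)}{K(x)}}\,dt' . \tag{11}
$$

Backward characteristics obey the mirror-image formula.

The integrand of $W$ lies between two positive constants. Hence $T$ is finite, and it is the first time at which the infimum of the bracket in (11), or of its mirror image, reaches zero. Only forward characteristics with $x_0'(\alpha)<0$, and their mirror images, can break. For a hump, $x_0$ is then nonincreasing on all of $[\alpha,\infty)$.

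**Crossing times.** Fix such an $\alpha$ and a time $\hat t<\min(T,T^0)$. Put

$$
A=x_0(\alpha),\qquad \varepsilon=1-k(A)\ge0 .
$$

For $\beta>\alpha$, consider the time at which the forward characteristic from $\alpha$ meets the backward characteristic from $\beta$. Let $\theta(\beta)$ be this time if it is less than $\hat t$, and $\hat t$ otherwise. Define $\theta^0(\beta)$ in the same way for the reference fluid.

**Lemma.** *With $B=x_0(\beta)$,*

$$
\theta-\theta^0\le5\varepsilon\Big(\frac{A}{A+B}\Big)^{3/2}\theta . \tag{12}
$$

*Proof.* Between the two characteristics, and before they meet, we have $B\le b\le a\le A$ and $a_z,b_z\le0$. We construct a conserved density of the reference fluid whose integral over this region decreases at a constant rate. We then estimate how this rate changes in the true fluid.

*Step 1: the speeds.* On $[B,A]$ we have $1-\varepsilon\le k\le1$. Therefore

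$$
0\le a-b-[\chi(a)-\chi(b)]\le\varepsilon(a-b).
$$

Concavity of $\chi$ gives $x\le(a+b)/2$. From $\chi(a)-\chi(x)=\chi(x)-\chi(b)$ we get $(1-\varepsilon)(a-x)\le x-b$, that is, $(a+b)/2-x\le\varepsilon(a-x)/2$. Hence

$$
0\le\frac{a+b}2-xk(x)\le\frac{\varepsilon(a-x)}{2}+\varepsilon x\le\varepsilon a .
$$

The differences $\delta_\pm=\lambda_\pm-\lambda_\pm^0$, taken at the same $(a,b)$, thus satisfy

$$
-\varepsilon(2a-b)\le\delta_+\le0,\qquad|\delta_-|\le\varepsilon a . \tag{13}
$$

*Step 2: the conserved density.* We use the classical Riemann function of the shallow-water equations (compare [9,10]), in the form

$$
H(a,b)=S^{1/2}F(\xi),\qquad S=a+b,\qquad \xi=\frac{(A-a)(b-B)}{(A+B)\,S},
$$

where $F={}_2F_1(-\tfrac12,\tfrac32;1;\cdot)$. In our region $0\le\xi\le\frac12$. Differentiation gives

$$
\xi_a=-\frac{(b-B)(A+b)}{(A+B)S^2}\le0,\qquad 0\le\xi_b=\frac{(A-a)(a+B)}{(A+B)S^2}\le\frac1S,
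$$

$$
S^2\xi_a\xi_b=-\xi(1-\xi),\qquad S^2\xi_{ab}=2\xi-1 .
$$

The hypergeometric equation $\xi(1-\xi)F''+(1-2\xi)F'=-\frac34F$ then gives $S^2\partial_a\partial_bF(\xi)=\frac34F$. This is equivalent to $2SH_{ab}=H_a+H_b$, which is the condition for the existence of a flux $Q$ with

$$
Q_a=\lambda_+^0H_a,\qquad Q_b=\lambda_-^0H_b .
$$

On the edges $a=A$ and $b=B$ we have $H=S^{1/2}$. It follows by differentiation that $\lambda_+^0H-Q$ is constant on $a=A$, and that $Q-\lambda_-^0H$ is constant on $b=B$. Evaluating at $(A,B)$ shows that the two constants add up to $(A+B)^{3/2}$.

Write $F=1-\sum_{j\ge1}d_j\xi^j$. Then $d_1=\frac34$ and

$$
\frac{(j+1)d_{j+1}}{jd_j}=\frac{j^2+j-\frac34}{j^2+j}\in(0,1).
$$

So $0<-F'\le\frac34(1-\xi)^{-1}\le\frac32$ and $\frac14\le F\le1$ on $[0,\frac12]$. Consequently

$$
0<H\le S^{1/2},\qquad H_a>0,\qquad|H_b|\le\tfrac32S^{-1/2}. \tag{14}
$$

*Step 3: the balance.* Let $m(t)=\int H\,dz$, taken between the two characteristics. In the true fluid

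$$
H_t+Q_z=-\delta_+H_aa_z-\delta_-H_bb_z .
$$

The left and right ends move with the speeds $\lambda_+$ and $\lambda_-$, so

$$
\frac{dm}{dt}=-(A+B)^{3/2}-(\delta_+H)_{\rm left}+(\delta_-H)_{\rm right}+\int\big(\delta_+H_a|a_z|+\delta_-H_b|b_z|\big)\,dz .
$$

We bound the four corrections using (13) and (14):

- The left term is at most $\varepsilon(2A-b)\sqrt{A+b}\le2\varepsilon A^{3/2}$, because $(2-s)^2(1+s)\le4$ for $0\le s\le1$.
- The right term is at most $\varepsilon a\sqrt{a+B}\le\sqrt2\,\varepsilon A^{3/2}$.
- The term containing $H_a$ is nonpositive.
- The term containing $H_b$ is at most $\frac32\varepsilon\sqrt A\int|b_z|\,dz\le\frac32\varepsilon A^{3/2}$, because $b$ is monotone in $z$.

Since $2+\sqrt2+\frac32<5$ and $m(\theta)\ge0$, we conclude that

$$
\big[(A+B)^{3/2}-5\varepsilon A^{3/2}\big]\,\theta\le m(0).
$$

In the reference fluid the corrections vanish and $m(0)$ is the same. If $\theta^0<\hat t$, the region shrinks to a point at time $\theta^0$, so $m(0)=(A+B)^{3/2}\theta^0$ and (12) follows. If $\theta^0=\hat t$, then (12) is trivial. ∎

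**Proof of Theorem 2.** Let $Y(b)=\sqrt{(A+b)/(2A)}$. Let $I$ and $I^0$ be the integrals $\int_0^{\hat t}Y(b)\,dt$ along the forward characteristic from $\alpha$ in the two fluids.

On this characteristic $x\le(A+b)/2\le A$, so $k(x)\ge k(A)$ and $\sqrt{K(A)/K(x)}\le Y(b)$. Together with $\Gamma\le3/2$, Eq. (11) gives

$$
W(\alpha,\hat t)\le\tfrac32(1-\varepsilon)I,\qquad W^0(\alpha,\hat t)=\tfrac32I^0 . \tag{15}
$$

As $\beta$ increases from $\alpha$ to $\infty$, $Y(x_0(\beta))$ decreases from $1$ to a limit $Y_\infty>1/\sqrt2$. Let $d\nu=-dY(x_0(\beta))\ge0$. The characteristic from $\alpha$ meets the backward characteristics in order of increasing $\beta$, so Fubini's theorem gives

$$
I=Y_\infty\hat t+\int\theta\,d\nu,\qquad I^0=Y_\infty\hat t+\int\theta^0\,d\nu .
$$

The lemma reads $\theta-\theta^0\le\varepsilon C\theta$, with $C=5/(2\sqrt2\,Y^3)>1$. Using $\theta\le\hat t$, we obtain

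$$
\begin{aligned}
(1-\varepsilon)I-I^0&\le\varepsilon\Big[\int(C-1)\,\theta\,d\nu-Y_\infty\hat t\Big]\\
&\le\varepsilon\hat t\Big[\int_{Y_\infty}^1C\,dY-1\Big]\le\varepsilon\hat t\Big[\frac{5}{4\sqrt2}-1\Big]\le0 .
\end{aligned}
$$

By (15), $W\le W^0$ on every forward characteristic that can break. By reflection the same holds for the backward ones.

Suppose that $T<T^0$. The reference solution is then smooth beyond time $T$, so its brackets in (11) have a positive lower bound on $[0,T]$. Since $W\le W^0$, so do the brackets of the true fluid. This contradicts the definition of $T$. ∎

For the harmonic trap with background $g\rho_0=2$, the case considered in [4], Eqs. (7) and (10) give

$$
T>1.42\,T^{\rm GP}
$$

for every hump on that background. In addition, $\delta_+\le0$ in (13) shows that the outgoing crest, once separated, is slower than in the 1D GPE by at least the factor $D(\rho_0)$.

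For a weak perturbation, (11) gives $T\simeq2\rho_0/(\Gamma c_s\max|f'|)$, twice the simple-wave value. For the profile $f=\rho_0[1+\eta e^{-z^2/(2\sigma)^2}]$ with $\eta\to0$, this exceeds the estimate $T_s$ of [4] by the factor $\sqrt{2e}\approx2.33$.

Profiles that are not humps, such as dark perturbations at rest, obey a weaker bound. Let $\rho_{\max}=\sup f$. Since $K$ decreases and $\rho K$ does not, $\partial_tW\le\frac32x_{\max}/a$, whereas $\partial_tW^0\ge\frac32x_{\min}/a$. Hence every $f$ satisfies

$$
T\ge D(\rho_{\min})\sqrt{\rho_{\min}/\rho_{\max}}\;T^{\rm GP}. \tag{16}
$$

## 5 After-shock ripples

In [4] the shock is regularized by adding the quantum pressure $-(\sqrt\rho)_{zz}/(2\sqrt\rho)$ to $\mu$ in (1). The ripples are then modulated periodic travelling waves. If $j$ is the particle flux in the frame of such a wave, two integrations give [6]

$$
\rho_z^2=8\big[U(\rho)-C_2\rho^2-C_1\rho-\tfrac12j^2\big],\qquad U(\rho)=\rho\int_0^\rho\mu(\tilde\rho)\,d\tilde\rho ,
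$$

with constants $C_1$ and $C_2$.

By (3) and (6), $U'''=2\Gamma\mu'>0$, so the bracket has at most three zeros. We label a wave by its zeros $0<\rho_1<\rho_2<\rho_3$; the density oscillates between the first two. In terms of the third divided difference of $U$, the wavelength is

$$
\Lambda=\int_{\rho_1}^{\rho_2}\frac{d\rho}{\sqrt{2\,U[\rho_1,\rho_2,\rho_3,\rho]\,(\rho-\rho_1)(\rho_2-\rho)(\rho_3-\rho)}} .
$$

The divided difference equals $\Gamma\mu'/3$ at some point of $[\rho_1,\rho_3]$, and it equals $g_1/2$ for the 1D GPE. Therefore, at equal $\rho_1,\rho_2,\rho_3$ and at any amplitude,

$$
D(\rho_1)\le\frac{\Lambda}{\Lambda^{\rm GP}}\le\sqrt{\tfrac32}\,D(\rho_3). \tag{17}
$$

This accounts for the trend seen numerically in [4], but it does not determine which wave a given shock selects. It is also a statement about this particular regularization. Transverse motion contributes additional dispersion, which dominates at high density [18]. The results of Sections 2–4 do not depend on the dispersive term.

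## 6 Conclusions

The slower propagation and later formation of shocks found in [4] are not artifacts of the Gaussian ansatz. They hold for the exact transverse ground state in every convex trap and at every density. The delay (10) holds for humps of any height released from rest, and (7) makes it explicit for the harmonic trap. Without convexity of the trap, the fundamental derivative can change sign.

Two points remain open. We have not proved (10) for dark perturbations released from rest, where only (16) is available. Also, the bound $\Gamma\ge1$ may not be optimal: for the harmonic trap, the Thomas–Fermi limit suggests $\Gamma>5/4$.
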